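\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bd}{{\bf d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\title{Local Calabi--Yau manifolds of type $\widetilde{A}$\\ and $p$-adic Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanazawa and Lau wrote the SYZ mirror of a local Calabi--Yau manifold of type $\widetilde A$ as a combination of Riemann theta functions. The coefficients count holomorphic discs, and were expected to be related to Siegel modular forms. We prove that this holds $p$-adically, for every prime $p$, in every dimension and for every polarization type. The proof rests on sharp congruences with theta series of root lattices, which characterize the generating functions. Over the complex numbers we show that modularity fails in every dimension at least three, and we compute the anomaly for principal polarizations.
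\end{abstract}

\section{Introduction}

This article determines a sense in which the quantum corrections to the SYZ mirrors of Kanazawa--Lau \cite{KL} are Siegel modular. We first prove their $p$-adic modularity, with no restriction on the prime, the dimension or the polarization. Secondly, we characterize them by congruences between theta series. Thirdly, we show that ``$p$-adic'' cannot be strengthened to ``classical'' beyond the case of surfaces.

\subsection*{Main target geometries}
For $\bd=(d_1,\dots,d_l)\in\Z_{\ge1}^l$, take elliptic surfaces over a disc with central fibers $I_{d_1},\dots,I_{d_l}$. Let $X_\bd$ be the crepant resolution of their fiber product studied in \cite{KL}. It has dimension $l+1$. By the main theorem of that paper (Theorem 1.1 for $l=2$, Theorem 6.2 for all $l$), the mirror of $X_{(1,\dots,1)}$ is, after a translation of $\zeta\in\C^l$,
$$
\mathsf{u}\mathsf{v}=\Delta(\Omega)\,\Theta(\zeta;\Omega),\qquad \Delta=\exp(-\CT\log\Theta).
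$$
Here $\Theta$ is the Riemann theta function, $\CT$ is the constant Fourier coefficient in $\zeta$, and $\Delta$ is the generating function of open Gromov--Witten invariants. For $l=1$ one has $\Delta=e^{\pi i\tau/12}/\eta(\tau)$. For $l=2$, Kanazawa and Lau leave open whether the inversion law of $\eta$ extends to non-diagonal $\Omega$ \cite[after Proposition 5.8]{KL}. For general $\bd$ they express the hope that the generating functions yield new Siegel modular forms \cite[after Theorem 6.3]{KL}.

Already for $l=1$, an exponential factor must be removed before $\Delta$ is modular. Any such factor cancels in the quotient
$$
\eta_p(\Omega):=\frac{\Delta(p\Omega)}{\Delta(\Omega)^p},
$$
which equals $\eta(\tau)^p/\eta(p\tau)$ when $l=1$. Let $\theta_n$ be the Siegel theta series of degree $l$ of the root lattice $A_{n-1}$. A congruence between series always refers to all of their coefficients.

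\begin{Thm}[Section \ref{sec:padic}]\label{thm:A}
For every $l\ge1$ and every prime $p$, the series $\eta_p$ is a $p$-adic Siegel modular form of degree $l$ and weight $(p-1)/2$. That is, there are Siegel modular forms $f_r$ of $p$-power level, with weights tending $p$-adically to $(p-1)/2$, such that $\eta_p\equiv f_r \pmod{p^r}$. If $p$ is odd, $\eta_p$ is also a uniform $p$-adic limit of forms of level one. Moreover $\eta_p\equiv\theta_p\pmod{p^2}$, and the SYZ mirror of $X_{(1,\dots,1)}$ is
$$
\mathsf{u}\mathsf{v}=\prod_{k\ge0}\eta_p(p^k\Omega)^{-1/p^{k+1}}\cdot\Theta(\zeta;\Omega).
$$
\end{Thm}

\subsection*{General polarizations}
Put $G=\prod_i\Z/d_i\Z$ and $D=\mathrm{lcm}(d_1,\dots,d_l)$. The K\"ahler parameters of $X_\bd$ consist of $\Omega$ and a vector $t=(t_a)_{a\in G}$, taken up to scale. There is one generating function $\Delta_a(\Omega,t)$ for each $a\in G$, and the coefficients of the mirror in a basis of theta functions are
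$$
c_a(\Omega,t)=t_a\Delta_a(\Omega,t)
$$
(Section \ref{sec:SYZ}). Modularity now takes the form of an equation expressing $c(p\Omega,t^p)$ through $c(\Omega,t)$. Write $q^S=e^{\pi i\,\mathrm{tr}(S\Omega)}$ and define
\begin{equation}\label{eq:P}
P_{n,a}(x;\Omega)=\sum_{\substack{u_1,\dots,u_n\in\Z^l\\ u_1+\dots+u_n=0}}x_{a+u_1}\cdots x_{a+u_n}\;q^{u_1u_1^T+\dots+u_nu_n^T}.
\end{equation}
This is a polynomial of degree $n$ in $x=(x_b)_{b\in G}$. Its coefficients are Siegel theta series of weight $(n-1)/2$. Let
$$
h(x;\Omega)=\det\Big(\frac1p\frac{\partial P_{p,a}}{\partial x_b}\Big)_{a,b\in G},\qquad \delta=\frac{|G|(p-1)}2 .
$$

\begin{Thm}[Section \ref{sec:modeq}]\label{thm:B}
Let $\bd$, the prime $p$ and $r\ge1$ be arbitrary. There are an integer $e\ge0$ and homogeneous polynomials $A_a(x;\Omega)$ of degree $p+2e\delta$ such that
$$
c_a(p\Omega,t^p)\equiv\frac{A_a(c(\Omega,t);\Omega)}{h(c(\Omega,t);\Omega)^e}\pmod{p^r}\qquad(a\in G).
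$$
The coefficients of $A_a$ are $p$-integral Siegel modular forms of weight $\frac{p-1}2+e\delta$ and level $D^2p^s$, for some $s$.
\end{Thm}

Both theorems come from the following congruences, in which $\mu$ is the M\"obius function.

\begin{Thm}[Section \ref{sec:cong}]\label{thm:C}
Let $\pi_{n,a}(\Omega,t)=P_{n,a}(c(\Omega,t);\Omega)$. For all $\bd$, $a\in G$ and $n\ge1$,
$$
\sum_{k\mid n}\mu(k)\,\pi_{n/k,a}(k\Omega,t^k)\equiv0\pmod{n^2}.
$$
The modulus is optimal for every $n$. The congruences for the powers $n$ of any one prime determine the $c_a$ among integral series with leading terms $t_a$.
\end{Thm}

\subsection*{Complex modularity}
Let $\fH_l$ be the Siegel upper half-space. For $l=1$ the series $\eta_p$ is a classical modular form. This does not persist.

\begin{Thm}[Section \ref{sec:neg}]\label{thm:D}
Let $l\ge2$.
\begin{enumerate}
\item For every $\bd$ and $a$, the function $\Delta_a$ of $(\Omega,\log t)$ is transcendental over the field of meromorphic functions on $\fH_l\times\C^G$.
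\item For every $p$, the function $\eta_p$ is transcendental over the field of meromorphic functions on $\fH_l$.
\item For $p\ge5$, the form $\eta_p^2$ of weight $p-1$ is not overconvergent.
\end{enumerate}
\end{Thm}

Thus no nonzero power of $\Delta$ becomes a meromorphic Siegel modular or quasi-modular form after multiplication by a nonzero meromorphic factor. We also answer the question about the inversion law negatively (Proposition \ref{prop:inv}) and find the correct transformation law for every $l$ (Proposition \ref{prop:anomaly}).

\subsection*{Related works}
The closest result is due to Pietromonaco \cite[Theorem B]{Pie}. He expresses $\Delta$ for $X_{(1,1)}$ as the multiplicative lift of the quasi-Jacobi form $(\phi_{0,1}-E_2\phi_{-2,1})/12$, and notes that its full automorphic nature remains unknown. We do not use his formula, and we do not obtain closed formulas for the product exponents in other cases.

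For $l=1$ and $\bd=(1)$, Theorem \ref{thm:C} is Kolitsch's congruence \cite{Kol} for generalized Frobenius partitions, which extends one of Andrews \cite{And}. Our treatment of the Cartier operator, including the factorials in Definition \ref{def:W} and the expansion \eqref{eq:cartier}, is adapted from Beukers--Vlasenko \cite[Sections 3--4]{BV1}, who work with Laurent polynomials and odd primes, following Dwork and Katz. Theorem \ref{thm:B} is analogous to their result that the excellent Frobenius lift of certain one-parameter Calabi--Yau families is a limit of rational functions \cite[Theorem 7.15]{BV3}. Here the Laurent polynomial is replaced by a theta function, and the extra divisibility comes from the Gross--Siebert normalization of the mirror. The prime $2$ needs a separate argument.

\subsection*{Structure of Article}
Section \ref{sec:SYZ} puts the mirrors in a symmetric form. Section \ref{sec:mod} develops the general theory and proves Theorems \ref{thm:B} and \ref{thm:C}. Sections \ref{sec:3fold} and \ref{sec:high} treat 3-folds and higher dimensions. Our conventions on modular forms are in the Appendix.

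\section{SYZ mirrors of type $\widetilde A$}\label{sec:SYZ}

\subsection{K\"ahler parameters}
Let $\Lambda=\bigoplus d_i\Z$, so that $G=\Z^l/\Lambda$. The manifold $X_\bd$ is the quotient by $\Lambda$ of an open subset of a toric manifold with rays $(v,1)$, $v\in\Z^l$. Let $\beta_v$ be the basic disc classes. The curve classes of the toric manifold are the finite sums $\sum m_v\beta_v$ with $\sum m_v=0$ and $\sum m_vv=0$.

A complexified K\"ahler class is therefore a function $\varphi:\Z^l\to\C$ modulo affine functions. It is $\Lambda$-invariant when $\varphi(v+\lambda)-\varphi(v)$ is affine in $v$ for each $\lambda\in\Lambda$. The linear part of this difference is $\lambda^T\Omega v$ for a symmetric matrix $\Omega$. After we subtract $\frac12v^T\Omega v$ and a linear function, $\varphi$ becomes periodic. Hence the K\"ahler parameter of $\sum m_v\beta_v$ can be written as
$$
\prod_v\big(t_vq^{vv^T}\big)^{m_v},
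$$
where $t_v$ depends only on the class of $v$ in $G$. We use this convention for all quantities indexed by $G$.

\subsection{Gross--Siebert normalization}
Let $\Delta_v$ be the generating function of the open Gromov--Witten invariants $n_{\beta_v+\alpha}$, and put $c_v=t_v\Delta_v$. With $z_j=e^{2\pi i\zeta_j}$, set
$$
F_v=\sum_{u\in\Z^l}c_{v+u}\,q^{uu^T}z^u .
$$
We need two facts from \cite{KL}. By \cite[Theorem 3.1]{KL}, the mirror is $\mathsf{u}\mathsf{v}=F_0/t_0$ after a rescaling of the $z_j$. By \cite[Theorem 3.11]{KL}, it is determined by the Gross--Siebert normalization: for each $v$, the logarithm of $F_0/(t_vq^{vv^T}z^v)$ has no term independent of $z$. A further rescaling of $z$ turns this quotient into $F_v/t_v$. So the condition reads
\begin{equation}\label{eq:GS}
\CT\log(F_v/t_v)=0\qquad(v\in\Z^l).
\end{equation}

Let $\cR_\Z$ be the ring of series $\sum_Sf_Sq^S$, where $S$ runs over the positive semidefinite integral symmetric matrices and $f_S\in\Z[t^{\pm1},z^{\pm1}]$. We give $q^S$ the degree $\mathrm{tr}\,S$, and write $\fm$ for the ideal of series without a term of degree $0$.

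\begin{Lem}\label{lem:int}
The equations \eqref{eq:GS} have a unique formal solution with leading terms $c_a=t_a+\cdots$, and it lies in $\cR_\Z$. At $t=(1,\dots,1)$ every $c_a$ equals $\Delta$.
\end{Lem}
\begin{proof}
The equations say that $c_a=t_a\exp(-\CT\log(F_a/c_a))$. The part of degree $r$ on the right involves only parts of $c$ of degree less than $r$. This gives existence and uniqueness. An element of $1+\fm$ is a product $\prod_M(1-M)^{e_M}$ over monomials $M$, with $e_M\in\Z$, and $\exp\CT\log$ retains the factors free of $z$. So the recursion preserves integrality. The last claim follows from uniqueness.
\end{proof}

The solution converges for $\mathrm{Im}\,\Omega$ large and $t$ near $(1,\dots,1)$. To see this, replace $q^S$ by $\epsilon^{\mathrm{tr}S}q^S$, regard $\CT$ as the mean over $|z_j|=1$, and apply the implicit function theorem at $\epsilon=0$. In particular
\begin{equation}\label{eq:integral}
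\log\Delta(\Omega)=-\int_{[0,1]^l}\log\Theta(\xi;\Omega)\,d\xi .
\end{equation}
This formula continues $\Delta$ analytically along any path on which $\Theta$ has no real zero.

\section{Modular equations of SYZ mirrors}\label{sec:mod}

Fix a prime $p$ and let $\cR$ be the $p$-adic completion of $\cR_\Z$. Congruences in this section are taken in $\cR$, so only the $p$-part of a modulus matters. Let $\psi$ be the endomorphism raising $t_a$, $z_j$ and $q^S$ to their $p$-th powers. It satisfies $\psi f\equiv f^p\pmod p$. Let $\Pi_s$ be the projection onto the monomials whose $z$-exponent lies in $p^s\Z^l$. We have
$$
\CT\Pi_s=\CT,\qquad \Pi_{s+1}\psi=\psi\Pi_s,\qquad \Pi_s(f\cdot\psi^sg)=\Pi_sf\cdot\psi^sg .
$$

\subsection{Theta families}
We must use \eqref{eq:GS} at all $v$ simultaneously. So we work with families $H=(H_v)_{v\in\Z^l}$ of elements of $\cR$, on which all operations act componentwise.

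\begin{Def}
Let $\cA_k$ be the set of families $H$ such that each $H_v$ arises from $H_0$ by the substitution
$$
z^uq^S\longmapsto z^{u-kv}q^{S-uv^T-vu^T+kvv^T}.
$$
\end{Def}

The new exponents are additive in $(k,u,S)$. Hence $\cA_k\cA_{k'}\subset\cA_{k+k'}$ and $\psi\cA_k\subset\cA_{pk}$. Also $\Pi_s\cA_k\subset\cA_k$ if $p^s\mid k$. The family $F=(F_v)$ lies in $\cA_1$ and is invertible, and
$$
K:=\frac{F^p-\psi F}{p}\in\cA_p .
$$
The components of $K$ lie in $\fm$.

\begin{Lem}\label{lem:one}
Let $H\in\cA_{p^s}$ satisfy $\Pi_sH=H$, and put $b_v=\CT H_v$. Then
\begin{equation}\label{eq:one}
H_v=\sum_ub_{v+u}\,q^{p^suu^T}z^{p^su}.
\end{equation}
If $\CT(H/\psi^sF)\equiv0\pmod{p^r}$, then $H\equiv0\pmod{p^r}$.
\end{Lem}
\begin{proof}
The substitution for $v$ sends $z^{p^sw}q^{S+p^sww^T}$ to $z^{p^su}q^{S+p^suu^T}$, where $u=w-v$. This gives \eqref{eq:one}. For the second claim, dividing by $p$ repeatedly reduces us to $r=1$. Suppose that some $b_v$ is nonzero modulo $p$. Let $m$ be the least degree that occurs in any $b_v$ modulo $p$, and choose $v$ where it occurs. By \eqref{eq:one}, $\CT(H_v/\psi^sF_v)$ and $b_v/t_v^{p^s}$ agree modulo $p$ in degree $m$. This is a contradiction.
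\end{proof}

\subsection{The Cartier operator}

\begin{Def}\label{def:W}
Let $\cW_s$ be the module of all families
$$
f=\sum_{m\ge1}(m-1)!\,\frac{H_m}{(\psi^sF)^m},\qquad H_m\in\cA_{mp^s}.
$$
\end{Def}

These sums converge $p$-adically because of the factorials. Put $\bar m=\lceil m/p\rceil$. Multiply the numerator and denominator of the $m$-th term by $(\psi^sF)^{p\bar m-m}$. The denominator becomes $(\psi^{s+1}F+p\,\psi^sK)^{\bar m}$, and the binomial series gives
\begin{equation}\label{eq:cartier}
\begin{gathered}
\Pi_{s+1}f=\sum_{j\ge1}(j-1)!\,\frac{H'_j}{(\psi^{s+1}F)^j},\\
H'_j=\sum_{\bar m+r=j}\gamma(m,r)\,\Pi_{s+1}\Big(H_m(\psi^sF)^{p\bar m-m}(\psi^sK)^r\Big)\in\cA_{jp^{s+1}},\\
\gamma(m,r)=\frac{(m-1)!}{(\bar m-1)!}\cdot\frac{(-p)^r}{r!}.
\end{gathered}
\end{equation}
The sum defining $H'_j$ is finite and runs over $m\ge1$, $r\ge0$. We have $p^r/r!\in p\Z_p$ for $r\ge1$, also when $p=2$. If $\bar m\ge2$, then $\bar m\le p(\bar m-1)\le m-1$, so $p$ divides the first factor of $\gamma$. Therefore
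\begin{equation}\label{eq:gamma}
\gamma(m,r)\in p\Z_p\quad\text{whenever }\bar m+r\ge2 .
\end{equation}

\begin{Lem}\label{lem:contract}
If $f\in\cW_s$ and $\CT f=0$, then $\Pi_{s+1}f\in p\cW_{s+1}$.
\end{Lem}
\begin{proof}
By \eqref{eq:gamma}, $p$ divides $H'_j$ for $j\ge2$. So $\CT(H'_1/\psi^{s+1}F)\equiv0\pmod p$, and $p$ divides $H'_1$ by Lemma \ref{lem:one}.
\end{proof}

Put $\kappa=K/\psi F$ and
\begin{equation}\label{eq:L}
L=\frac1p\log\frac{F^p}{\psi F}=\frac1p\log(1+p\kappa)=\sum_{m\ge1}\frac{(-p)^{m-1}}{m!}\cdot(m-1)!\,\frac{K^m}{(\psi F)^m}.
\end{equation}
Since $p^{m-1}/m!\in\Z_p$, we have $L\in\cW_1$. Moreover $L_v=\log(F_v/t_v)-\frac1p\psi\log(F_v/t_v)$. So the normalization \eqref{eq:GS} gives
$$
\CT L=0 .
$$

\begin{Prop}\label{prop:L}
We have $\Pi_sL\equiv0\pmod{p^s}$ for all $s\ge1$ with $p^s\neq2$. If $p=2$, then
\begin{equation}\label{eq:two}
\Pi_1\kappa\equiv0,\qquad L\equiv\kappa+\psi\kappa,\qquad\Pi_1L\equiv\psi\kappa\pmod2 .
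\end{equation}
\end{Prop}
\begin{proof}
Let $p$ be odd. Then $p^{m-1}/m!\in p\Z_p$ for $m\ge2$. So $\CT L=0$ and Lemma \ref{lem:one} give $\Pi_1K\equiv0\pmod p$, and hence $\Pi_1L\in p\cW_1$. Applying Lemma \ref{lem:contract} to $p^{-s}\Pi_sL$, we obtain $\Pi_sL\in p^s\cW_s$ by induction.

Let $p=2$. Modulo $2$, equation \eqref{eq:L} gives $L\equiv\kappa+\kappa^2\equiv\kappa+\psi\kappa$. Thus $\CT\kappa\equiv\psi\CT\kappa$. The components of $\CT\kappa$ lie in $\fm$ and $\psi$ doubles degrees, so $\CT\kappa\equiv0$. Lemma \ref{lem:one} gives $\Pi_1K\equiv0$, which proves \eqref{eq:two}.

By Lemma \ref{lem:contract}, it remains to show that $\Pi_2L\in4\cW_2$. Apply \eqref{eq:cartier} to $f=\Pi_1L$, for which
$$
H_m=\frac{(-2)^{m-1}}{m!}\,\Pi_1(K^m).
$$
The $2$-adic valuation of $2^m/m!$ is the number of ones in the binary expansion of $m$. Since also $\Pi_1K$ is even, we get $H_m\equiv(\psi K)^{m/2}\pmod2$ for $m=2,4,8,\dots$, and all other $H_m$ are even. For $j\ge2$, \eqref{eq:gamma} now gives
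$$
H'_j\equiv\Gamma_j\cdot\psi\Pi_1(K^j)\pmod4,\qquad \Gamma_j=\sum_{\substack{m=2,4,8,\dots\\ m\le2j}}\gamma(m,j-m/2)\in2\Z_2 .
$$
There are three cases.
\begin{itemize}
\item If $j$ is odd, then $\Pi_1(K^j)\equiv(\psi K)^{(j-1)/2}\,\Pi_1K\equiv0\pmod2$.
\item If $j=2$, then $\Gamma_2=\gamma(2,1)+\gamma(4,0)=-2+6=4$.
\item If $j\ge4$ is even, then $4$ divides each term of $\Gamma_j$. For $m=2$, the number $j-1$ has at least two binary ones. For $m=4$, both factors of $\gamma$ are even. For $m\ge8$, the first factor is divisible by $m/2$.
\end{itemize}
So $4$ divides $H'_j$ for all $j\ge2$. Since $\CT L=0$, Lemma \ref{lem:one} shows that $4$ divides $H'_1$ as well.
\end{proof}

\subsection{Congruences for open Gromov--Witten invariants}\label{sec:cong}
By \eqref{eq:P}, the family $\pi_n=(\pi_{n,v})_v$ equals $\CT F^n$.

\begin{Prop}\label{prop:super}
If $n=pN$, then $\pi_n\equiv\psi\pi_N\pmod{n^2}$ in $\cR$.
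\end{Prop}
\begin{proof}
Put $Y=(\psi F)^N$, so that $F^n=Y(1+p\kappa)^N=Y\exp(nL)$ and $\CT Y=\psi\pi_N$. We have
$$
z_j\partial_{z_j}Y=n\,(\psi F)^{N-1}\psi(z_j\partial_{z_j}F).
$$
Suppose that $u\in p^s\Z^l\setminus p^{s+1}\Z^l$. Then $p^s$ times the coefficient of $z^u$ in $Y$ is divisible by $n$, and this coefficient vanishes if $s=0$. By Proposition \ref{prop:L}, its product with the coefficient of $z^{-u}$ in $L$ is divisible by $n$, unless $p^s=2$. The exponent $u=0$ does not contribute to $\CT(YL)$, because $\CT L=0$.

If $p$ is odd, we conclude that $\CT(YL)\equiv0\pmod n$. As $\exp(nL)\equiv1+nL\pmod{n^2}$, the claim follows.

If $p=2$ and $N$ is odd, then $F^n\equiv Y(1+2\kappa)\pmod4$, and $\CT(Y\kappa)=\CT(Y\Pi_1\kappa)$ is even by \eqref{eq:two}.

Finally let $p=2$ and $N=2M$. Then $\exp(nL)\equiv1+nL+nNL^2\pmod{n^2}$, so we must prove
\begin{equation}\label{eq:cancel}
\CT(YL)+N\CT(YL^2)\equiv0\pmod{2N}.
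\end{equation}
Modulo $2N$, the power $(1+2\kappa)^M=\exp(NL)$ equals $1+N\kappa$ for odd $M$ and $1+NL$ for even $M$. Since $F^N=(\psi F)^M(1+2\kappa)^M$, in both cases \eqref{eq:two} gives
$$
(1-\Pi_1)F^N\equiv N(\psi F)^M\kappa\pmod{2N}.
$$
By the first paragraph, only the part $(\Pi_1-\Pi_2)Y=\psi(1-\Pi_1)F^N$ of $Y$ contributes to $\CT(YL)$ modulo $2N$. Using $\Pi_1L\equiv\psi\kappa\pmod 2$, we find
$$
\CT(YL)\equiv N\CT\big((\psi^2F)^M(\psi\kappa)^2\big)\equiv N\psi^2\CT(F^M\kappa)\pmod{2N}.
$$
On the other hand,
$$
\CT(YL^2)\equiv\psi\CT(F^NL)\equiv\psi\CT\big((\psi F)^M\Pi_1L\big)\equiv\psi^2\CT(F^M\kappa)\pmod2 .
$$
These two congruences prove \eqref{eq:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For each prime $p\mid n$, pair the terms $k$ and $pk$ with $p\nmid k$, and apply Proposition \ref{prop:super} to $n/k$. This proves the congruence.

At $t=(1,\dots,1)$ we have $\pi_{n,a}=\Delta^n\theta_n$. The monomial $e^{2\pi i\Omega_{11}}$ has coefficient $1$ in $\Delta$ and $n(n-1)$ in $\theta_n$, and it does not occur in the terms with $k>1$. Its coefficient in the sum is therefore exactly $n^2$, so the modulus is optimal.

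Now let $c'_a\in t_a+\fm$ be integral series in $q$ and $t$ which satisfy the congruences for all $n=p^s$. Form $F'$ from them, and put $\lambda_a=\CT\log(F'_a/t_a)$. Each coefficient of $\CT\big((F'_a/t_a)^n\big)$ is a polynomial in $n$ over $\Q$, and this series is $1+n\lambda_a+O(n^2)$. Divide the congruence by $nt_a^n$ and let $s\to\infty$ in each coefficient. We obtain $\lambda_a=\frac1p\psi\lambda_a$. Comparing lowest degrees gives $\lambda_a=0$, so $c'=c$ by Lemma \ref{lem:int}.
\end{proof}

\subsection{Modular equations}\label{sec:modeq}
The congruences of Proposition \ref{prop:super} are polynomial equations for $\psi c$ with modular coefficients. We solve them by iteration. Define the matrix
$$
W_n(x;\Omega)=\frac1n\Big(\frac{\partial P_{n,a}}{\partial x_b}\Big)_{a,b\in G}.
$$
It has integral coefficients, by the symmetry of \eqref{eq:P} in the $u_i$. We abbreviate $W_n=W_n(c;\Omega)$ and $h=\det W_p$. As $h\equiv\prod_at_a^{p-1}\pmod\fm$, it is a unit of $\cR_\Z$.

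\begin{Lem}\label{lem:HW}
If $N$ is a power of $p$, then $\det W_N\equiv h^{(N-1)/(p-1)}\pmod p$.
\end{Lem}
\begin{proof}
For $y\in\Z^G$, let $F[y]\in\cA_1$ be formed like $F$, with $y$ in place of $c$. Then $W_ny=\CT(F^{n-1}F[y])$. By \eqref{eq:one},
$$
\Pi_1(F^{p-1}F[y])_v=\sum_u(W_py)_{v+u}\,q^{puu^T}z^{pu}.
$$
Since $F^{pN-1}\equiv(\psi F)^{N-1}F^{p-1}\pmod p$, this gives $W_{pN}\equiv\psi(W_N)W_p\pmod p$. Take determinants and use induction.
\end{proof}

Let $M_k$ be the module of $p$-integral modular forms of weight $k$ defined in the Appendix. Let $B_{j,k}\subset\cR$ consist of the values $A(c)$ of homogeneous polynomials $A$ of degree $j$ with coefficients in $M_k$. For example, $\pi_{n,a}\in B_{n,(n-1)/2}$ when $n$ is a power of $p$, and $h\in B_{2\delta,\delta}$. The substitution $t_a\mapsto c_a$ is an automorphism of $\cR_\Z$, since it is the identity on the associated graded ring. So $p$ divides $A(c)$ only if it divides the coefficients of $A$. That is,
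\begin{equation}\label{eq:sat}
B_{j,k}\cap p\cR=pB_{j,k}.
\end{equation}
Let $\cB_{j,k}$ be the $p$-adic closure of the increasing union $\bigcup_eh^{-e}B_{j+2e\delta,\,k+e\delta}$. Then $\cB_{j,k}\cB_{j',k'}\subset\cB_{j+j',k+k'}$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The assertion is that $\psi c_a$ lies in $\cB:=\cB_{p,(p-1)/2}$. Regard $c$ and $\pi_n$ as vectors indexed by $G$. Proposition \ref{prop:super} with $n=p$ gives
$$
\psi c=\pi_p+p^2y,\qquad y\in\cR^G .
$$
So it suffices to show that $y\in\cB^G$.

Let $N=p^s$ with $s\ge1$, and $n=pN$. Expanding \eqref{eq:P}, we get
$$
\psi\pi_N=P_N(\pi_p+p^2y;p\Omega)=\sum_{k=0}^N\binom Nkp^{2k}C_k(y).
$$
Here $C_k$ is a vector of homogeneous polynomials of degree $k$, with coefficients in $B_{n-kp,\,(n-1-k(p-1))/2}$. In particular $C_1(y)=Jy$ with $J=W_N(\pi_p;p\Omega)$. For $k\ge2$,
$$
\binom Nkp^{2k}=p^2N\binom{N-1}{k-1}\frac{p^{2k-2}}k\in p^3N\Z_p .
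$$
Hence Proposition \ref{prop:super}, divided by $p^2N$, takes the form
\begin{equation}\label{eq:hensel}
Jy+pR(y)\equiv b\pmod N,\qquad b=\frac{\pi_n-C_0}{p^2N},
\end{equation}
where $R$ is a $p$-integral combination of the $C_k$ with $k\ge2$. In particular $b$ is $p$-integral, so its entries lie in $B_{n,(n-1)/2}$ by \eqref{eq:sat}. The map $R$ sends $\cB^G$ into $\cB_{n,(n-1)/2}^G$.

The entries of $J$ lie in $B_{n-p,(n-p)/2}$. As $\pi_p\equiv\psi c\pmod p$, we have $J\equiv\psi W_N\pmod p$. Lemma \ref{lem:HW} gives $\det J\equiv h^{e}\pmod p$ with $e=(n-p)/(p-1)$. Both sides lie in $B_{2e\delta,e\delta}$. By \eqref{eq:sat}, $\det J=h^e(1+p\epsilon)$ with $\epsilon\in\cB_{0,0}$. The geometric series and Cramer's rule show that $J$ is invertible and that $J^{-1}$ has entries in $\cB_{p-n,(p-n)/2}$.

It follows that the map $T(x)=J^{-1}(b-pR(x))$ preserves $\cB^G$. If $x\equiv x'\pmod{p^i}$, then $T(x)\equiv T(x')\pmod{p^{i+1}}$. By \eqref{eq:hensel}, $T(y)\equiv y\pmod{p^s}$. Therefore $y\equiv T^s(0)\pmod{p^s}$, and $T^s(0)\in\cB^G$. Since $s$ is arbitrary and $\cB$ is closed, $y\in\cB^G$.
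\end{proof}

\section{Local Calabi--Yau 3-folds of type $\widetilde A$}\label{sec:3fold}
In this section $\bd=(1,1)$ and $\Omega=\left[\begin{smallmatrix}\tau&\sigma\\ \sigma&\rho\end{smallmatrix}\right]$. We write $\vartheta(\zeta;\tau)=\sum_me^{\pi im^2\tau+2\pi im\zeta}$, and $\Delta^{(1)}(\tau)=e^{\pi i\tau/12}/\eta(\tau)$ for the generating function of the surface.

\subsection{Expansion along the diagonal}
Since $\vartheta$ has no real zeros, \eqref{eq:integral} continues $\Delta$ to a neighborhood of $\{\sigma=0\}$.

\begin{Lem}\label{lem:diag}
$\Delta(\Omega)=\Delta^{(1)}(\tau)\Delta^{(1)}(\rho)+O(\sigma^3)$.
\end{Lem}
\begin{proof}
Put $f=\vartheta(\xi_1;\tau)$, $g=\vartheta(\xi_2;\rho)$ and $\epsilon=\sigma/2\pi i$. Then $\Theta=\sum_k\epsilon^kf^{(k)}g^{(k)}/k!$, so
$$
\log\frac{\Theta}{fg}=\epsilon\,\frac{f'g'}{fg}+\frac{\epsilon^2}2\left(\frac{f''g''}{fg}-\Big(\frac{f'g'}{fg}\Big)^2\right)+O(\epsilon^3).
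$$
The triple product formula gives $\int_0^1f'/f=0$, and periodicity gives $\int_0^1f''/f=\int_0^1(f'/f)^2$. The same holds for $g$. So both displayed terms have mean zero.
\end{proof}

\begin{Prop}\label{prop:inv}
Let $Z=e^{\pi i(\tau+\rho)/12}/\Delta$. The identity $Z(-\Omega^{-1})=\sqrt{\det(-i\Omega)}\,Z(\Omega)$, which holds for $\sigma=0$, fails at order $\sigma^2$.
\end{Prop}
\begin{proof}
The diagonal entries of $-\Omega^{-1}$ are $-1/(\tau-\sigma^2/\rho)$ and $-1/(\rho-\sigma^2/\tau)$, and the remaining entry is $O(\sigma)$. Use Lemma \ref{lem:diag}, the inversion law of $\eta$, and $\partial_\tau\log\eta=\pi iE_2/12$. This gives
$$
\log\frac{Z(-\Omega^{-1})}{\sqrt{\det(-i\Omega)}\,Z(\Omega)}=-\frac{\sigma^2}{2\tau\rho}\Big(1+\frac{\pi i}6\big(\tau E_2(\tau)+\rho E_2(\rho)\big)\Big)+O(\sigma^3).
$$
The bracket is unbounded as $\tau\to i\infty$, so it is not identically zero.
\end{proof}

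\begin{Prop}\label{prop:over}
For $p\ge5$, the series $\eta_p^2$ is not overconvergent of weight $k=p-1$.
\end{Prop}
\begin{proof}
Consider the operator
$$
\cD f=(2\pi i)^{-2}\big(k\,\partial_\sigma^2f-2\,\partial_\tau\partial_\rho f\big)\big|_{\sigma=0}.
$$
It preserves congruences between Fourier series. Let $f$ be a meromorphic Siegel modular form of level one and weight $k$, regular at the generic point of the diagonal. For $g=\left[\begin{smallmatrix}*&*\\ c&d\end{smallmatrix}\right]\in\mathrm{SL}_2(\Z)$ and $j=c\tau+d$ we have $f(g\tau,\sigma/j,\rho-c\sigma^2/j)=j^kf$. Comparing the coefficients of $\sigma^0$ and $\sigma^2$ shows that $\cD f$ is modular of weight $k+2$ in $\tau$.

Put $\phi(\tau)=\eta(\tau)^{2p}/\eta(p\tau)^2=1-2pe^{2\pi i\tau}+\cdots$ and $\dot\phi=\partial_\tau\phi/2\pi i$. Lemma \ref{lem:diag} gives
$$
\cD(\eta_p^2)=-2\dot\phi(\tau)\dot\phi(\rho).
$$
Suppose that $\eta_p^2\equiv f_r/A^r\pmod{p^r}$ for all $r$, as in the Appendix. The function $(A|_{\sigma=0})^{r+2}\,\cD(f_r/A^r)$ is holomorphic, $p$-integral and modular in $\tau$. Let $A_0(\tau)\equiv1\pmod p$ be the constant Fourier coefficient of $A|_{\sigma=0}$ in $\rho$. Taking the coefficient of $e^{2\pi i\rho}$, we obtain
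$$
4p\,\dot\phi\equiv g_r/A_0^{r+3}\pmod{p^r},
$$
where the $g_r$ are $p$-integral elliptic modular forms of level one and the quotient has weight $k+2$. Hence $\dot\phi$ is overconvergent in the sense of Katz.

The form $1/\phi$ on $\Gamma_0(p)$ has its only pole at the cusp $0$, so it is overconvergent too. The same is true of the classical form $E_2(\tau)-pE_2(p\tau)$. Now
$$
12\,\dot\phi/\phi=(p-1)E_2(\tau)+\big(E_2(\tau)-pE_2(p\tau)\big),
$$
so $E_2$ is overconvergent. This contradicts the theorem of Coleman--Gouv\^ea--Jochnowitz \cite{CGJ} that it is not.
\end{proof}

\subsection{A conifold point}
Put $\Omega(y)=\left[\begin{smallmatrix}iy&1/2\\1/2&iy\end{smallmatrix}\right]$.

\begin{Prop}\label{prop:conifold}
Neither $\Delta(\Omega(y))$ nor $\eta_p(\Omega(y))$ is a root of a nonzero polynomial whose coefficients are holomorphic on $\mathrm{Re}\,y>0$.
\end{Prop}
\begin{proof}
Let $y>0$ be real. Split $\vartheta(\xi;iy)=\vartheta_{\rm ev}+\vartheta_{\rm odd}$ according to the parity of $m$. For real $\xi$ we have $\vartheta_{\rm ev}>0$ and
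$$
r(\xi):=\vartheta_{\rm odd}/\vartheta_{\rm ev}=\sqrt k\;\mathrm{cd}(4\mathsf K\xi,k).
$$
Here $\mathrm{cd}$ is the Jacobi elliptic function, with modulus $k$ and quarter period $\mathsf K$ belonging to the nome $e^{-4\pi y}$. So $r$ takes values in $[-\sqrt k,\sqrt k]$. On $\R/\Z$ it attains its minimum only at $\xi=1/2$, and this minimum is nondegenerate. Also $dk/dy<0$, and $\sqrt k=\sqrt2-1$ at $y=1/2$.

The off-diagonal entry of $\Omega(y)$ contributes the sign $(-1)^{m_1m_2}$ to $\Theta$. Hence
$$
\Theta(\xi;\Omega(y))=\vartheta_{\rm ev}(\xi_1)\vartheta_{\rm ev}(\xi_2)\,g(\xi,y),\qquad g=2-(1-r(\xi_1))(1-r(\xi_2)).
$$
For $y\ge1/2$, the function $g$ is positive except at $y=1/2$, $\xi=\xi^0:=(1/2,1/2)$. Near that point $\partial_yg>0$ and $g\asymp(y-1/2)+|\xi-\xi^0|^2$. By \eqref{eq:integral}, $\Delta(\Omega(y))$ continues analytically along $y>1/2$. As $y\downarrow1/2$ it has a finite positive limit, and
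$$
-\frac{d}{dy}\Delta(\Omega(y))\asymp\log\frac1{y-1/2}.
$$
A bounded root of a polynomial as in the statement has a Puiseux expansion at $y=1/2$. Its derivative is then either bounded or comparable to a negative power of $y-1/2$. This proves the claim for $\Delta$.

For odd $p$ we have $\Delta(p\Omega(y))=\Delta(\Omega(py))$, while $\Delta(2\Omega(y))=\Delta^{(1)}(2iy)^2$. These functions are positive and analytic for $y\ge1/2$. So the same argument applies to $\eta_p$.
\end{proof}

\begin{Rem}
In particular the series $\log\Delta$ does not converge on all of $\fH_2$, contrary to \cite[Lemma 5.7]{KL}. That lemma is not used here.
\end{Rem}

\section{Local Calabi--Yau manifolds of type $\widetilde A$ in all dimensions}\label{sec:high}

\subsection{$p$-adic modularity}\label{sec:padic}
\begin{proof}[Proof of Theorem \ref{thm:A}]
Here $G$ is trivial, $c=t\Delta$, $P_n=\theta_nx^n$ and $h=\theta_px^{p-1}$. Theorem \ref{thm:C} with $n=p$ gives $\eta_p\equiv\theta_p\pmod{p^2}$. In particular $\theta_p\equiv1\pmod p$. Theorem \ref{thm:B}, as proved above, gives
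$$
\theta_p^e\,\eta_p\equiv f_r\pmod{p^r},\qquad f_r\in M_{(e+1)(p-1)/2}.
$$
After multiplying by a power of $\theta_p$, we may assume that $e=p^j$ with $j\ge r$. Then $\theta_p^e\equiv1\pmod{p^r}$, so $\eta_p\equiv f_r\pmod{p^r}$. The weights $(p^j+1)(p-1)/2$ tend $p$-adically to $(p-1)/2$.

If $p$ is odd, these weights are divisible by $p-1$. So $f_r$ is modular for some $\Gamma_0(p^s)$ with trivial character (see the Appendix). By B\"ocherer--Nagaoka \cite[Theorem 3.11]{BN}, every such form with rational coefficients is a uniform $p$-adic limit of forms of level one. Hence so is $\eta_p$.

Finally, the first $m$ factors of the product in the theorem multiply to $\Delta(\Omega)\Delta(p^m\Omega)^{-1/p^m}$. This tends to $\Delta(\Omega)$ degree by degree.
\end{proof}

\subsection{Complex modularity}\label{sec:neg}
\begin{proof}[Proof of Theorem \ref{thm:D}]
Meromorphic functions on a convex domain are quotients of holomorphic ones. So an algebraic germ is a root of a nonzero polynomial with holomorphic coefficients. This property passes to any affine hyperplane through the base point: divide the coefficients by the largest power of its equation that divides them all, and restrict. Repeating this, we may restrict to the line
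$$
t=(1,\dots,1),\qquad\Omega=\Omega(y)\oplus iy_0I_{l-2},
$$
where $y_0$ is fixed and large. By Lemma \ref{lem:int} and \eqref{eq:integral}, $\Delta_a$ and $\eta_p$ restrict to nonzero constant multiples of the functions in Proposition \ref{prop:conifold}. This proves (1) and (2).

The Siegel operator $\Omega_{ll}\to i\infty$ sends $\eta_p$ in degree $l$ to $\eta_p$ in degree $l-1$. It preserves weights, level one and congruences. So (3) follows from Proposition \ref{prop:over}.
\end{proof}

The series $\Delta$ is invariant under integral translations of $\Omega$ and under $\mathrm{GL}_l(\Z)$. These generate the Siegel modular group together with the partial inversion
$$
\Omega=\begin{bmatrix}\tau&\sigma^T\\ \sigma&\Omega'\end{bmatrix}\longmapsto\iota\Omega=\begin{bmatrix}-1/\tau&\sigma^T/\tau\\ \sigma/\tau&\Omega'-\sigma\sigma^T/\tau\end{bmatrix}.
$$
Its effect on $\Delta$ is given by a second moment of the theta divisor. Let $\mathcal Q$ be the parallelogram with vertices $0,1,1+\tau,\tau$, and let $\zeta_0=(1+\tau)/2$ be its center.

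\begin{Prop}\label{prop:anomaly}
Fix $\tau$ and $\sigma\in\C^{l-1}$, and let $\mathrm{Im}\,\Omega'$ be sufficiently large. For $\xi\in\R^{l-1}$, the function $\zeta\mapsto\Theta(\zeta,\xi;\Omega)$ has exactly one zero $\zeta_0+w(\xi)$ in $\mathcal Q$, and
$$
\frac{\Delta(\iota\Omega)}{\Delta^{(1)}(-1/\tau)}=\frac{\Delta(\Omega)}{\Delta^{(1)}(\tau)}\cdot\exp\left(\frac{\pi i}{\tau}\int_{[0,1]^{l-1}}w(\xi)^2\,d\xi\right).
$$
\end{Prop}
\begin{proof}
Put
$$
R(\zeta,\xi;\Omega)=\frac{\Theta(\zeta,\xi;\Omega)}{\vartheta(\zeta;\tau)}=\sum_{v\in\Z^{l-1}}e^{\pi iv^T\Omega'v+2\pi iv\cdot\xi}\,\frac{\vartheta(\zeta+v\cdot\sigma;\tau)}{\vartheta(\zeta;\tau)}.
$$
For $\zeta\in\partial\mathcal Q$ and $\mathrm{Im}\,\xi$ in a fixed ball, $|R-1|<1$ once $\mathrm{Im}\,\Omega'$ is large. Since $\zeta_0$ is the only zero of $\vartheta$ in $\mathcal Q$, Rouch\'e's theorem gives the first claim. The function $R$ has period $1$ in $\zeta$, and the transformation laws of $\vartheta$ give
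$$
R(\zeta+\tau,\xi;\Omega)=R(\zeta,\xi-\sigma;\Omega),\qquad R(\zeta/\tau,\xi;\iota\Omega)=R(\zeta,\xi+\zeta\sigma/\tau;\Omega).
$$
By Cauchy's theorem, these shifts of $\xi$ do not change $g(\zeta)=\int_{[0,1]^{l-1}}\log R\,d\xi$. So $g$ takes equal values on opposite sides of $\mathcal Q$, and by \eqref{eq:integral}
$$
\log\frac{\Delta(\Omega)}{\Delta^{(1)}(\tau)}=-\int_0^1g\,d\zeta,\qquad\log\frac{\Delta(\iota\Omega)}{\Delta^{(1)}(-1/\tau)}=-\frac1\tau\int_0^\tau g\,d\zeta .
$$
Pairing opposite sides gives $\oint_{\partial\mathcal Q}(\zeta-\zeta_0)g\,d\zeta=\int_0^\tau g\,d\zeta-\tau\int_0^1g\,d\zeta$. For each fixed $\xi$, integration by parts and the residue theorem give
$$
\oint_{\partial\mathcal Q}(\zeta-\zeta_0)\log R\,d\zeta=-\frac12\oint_{\partial\mathcal Q}(\zeta-\zeta_0)^2\,d\log R=-\pi i\,w(\xi)^2 .
$$
Integrating over $\xi$ and comparing proves the formula.
\end{proof}

\section{Speculation}
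Theorem \ref{thm:B} is a statement about Fourier expansions. We expect that it describes a canonical lift of Frobenius on a moduli space of polarized abelian varieties equipped with a section of the polarization, over the locus where $h$ is invertible. The K\"ahler parameters of $X_\bd$ would be coordinates at a cusp in which this lift is the $p$-th power map. We do not prove this geometric statement.

\section{Appendix}
For ${\bf a}=(a_1,\dots,a_n)\in G^n$, put
$$
\theta_{\bf a}(\Omega)=\sum_{u_i\in a_i,\ \sum u_i=0}q^{u_1u_1^T+\dots+u_nu_n^T}.
$$
The coefficients of $P_{n,a}$ are sums of these series, and $\theta_{\bf a}=\theta_n$ when $G$ is trivial. The $j$-th coordinates of $u_1,\dots,u_n$ form a vector in $A_{n-1}$. So $\theta_{\bf a}$ is a sum of theta series of the sublattice $DA_{n-1}$, with characteristics in its dual. This lattice has level dividing $2nD^2$, and dividing $nD^2$ if $n$ is odd.

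We use the following classical facts \cite[Chapter 1]{Andr}. For an even positive definite lattice of rank $2k$ with $k\in\Z$, level $M$ and determinant $d$, the theta series with characteristics in the dual lattice are modular of weight $k$ for the principal congruence subgroup of level $M$. The theta series without characteristic is modular for $\Gamma_0(M)$ with character $\big(\frac{(-1)^kd}{\cdot}\big)$. Odd ranks occur for us only when $p=2$. In that case half-integral weight refers to the multiplier of $\theta_2$, and one adds a summand $A_1$ to the lattice.

Fix $p$. Consider the rational linear combinations of products, of total weight $k$, of the series $\theta_{\bf a}(\Omega)$ and $\theta_{\bf a}(p\Omega)$, where $n$ is a power of $p$. We let $M_k$ consist of those combinations whose Fourier coefficients are $p$-integral. Each is a Siegel modular form of weight $k$ and level $D^2p^s$ for some $s$.

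Suppose that $G$ is trivial and $p$ is odd. Then $\theta_{p^s}$ has character $\big(\frac\cdot p\big)^s$ and weight $\frac{p-1}2(1+p+\dots+p^{s-1})$. Hence an element of $M_{j(p-1)/2}$ is modular for some $\Gamma_0(p^s)$ with character $\big(\frac\cdot p\big)^j$.

For $p\ge5$, we call a $p$-integral Fourier series $f$ \emph{overconvergent} of weight $k$ if the following holds. There are $p$-integral forms of level one, $A$ of some weight $m$ and $f_r$ of weight $k+rm$, such that
$$
A\equiv1\pmod p,\qquad f\equiv f_r/A^r\pmod{p^r}\quad\text{for all }r\ge1 .
$$
In degree one, $A$ lifts a power of the Hasse invariant. The telescoping series for $f$ then converges on a strict neighborhood of the ordinary locus, so $f$ is overconvergent in the sense of Katz \cite{Katz}. The same holds if the exponent $r$ of $A$ is shifted by a constant.

\end{document}
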